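# Screening of Two Dimensional Nonabelian Vortices at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the free energy of quaternion vortices in a two dimensional lattice model with order parameter space $SU(2)/Q_8$ and equal elastic constants, with all spin waves included. For any fixed number of vortices on a line, with charges of trivial product, the free energy is bounded uniformly in the separations at every temperature. At low temperature we prove a formula for its leading term, valid at all separations and for non-commuting charges. In units of the temperature, an isolated vortex of type $i$, $j$ or $k$ costs $(\pi^2/32+o(1))\beta^2$, and vortices of different types attract with half the force of a vortex-antivortex pair. The proofs use the recently established mass gap of the $O(4)$ model and an infrared bound for nonlinear block spins.

## 1 Introduction

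Point defects of a two dimensional medium are classified by the fundamental group of its order parameter space. When that space is a circle, the potential between a vortex and an antivortex is logarithmic. Its competition with positional entropy gives the Berezinskii-Kosterlitz-Thouless transition [1].

Kobdaj and Thomas [2] asked how vortices are screened when the fundamental group is the quaternion group $Q_8$. They derived Poisson-Boltzmann equations from a classical ansatz, to lowest order in the fugacities. They found Coulombic potentials between vortices of the same type, no leading interaction between types $i$ and $j$, and two unbinding temperatures. The classical energy of such defects is now understood rigorously [3].

These treatments omit thermal spin waves, which lower the stiffness at long distances [4]. Solomon noted that this could remove the unbinding transition [5], and a finite two-vortex free energy is part of the mechanism for mass generation proposed by Kovács and Tomboulis [6]. A binding transition has nevertheless long been advocated for related models [7]. OpenAI has recently proved exponential decay of spin correlations in the $O(n)$ models [8] and sharp mass bounds for $O(4)$ [9]. Oshikawa has proved superpolynomial decay for projective models [10]. He also argues, heuristically, that their vortices are unbound, by integrating the running stiffness over scales. To our knowledge, none of these works proves that the vortex potential is bounded or determines its size.

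In this paper we do both. We use the order parameter space of [2] with equal elastic constants, whereas those of [2] are unequal. The vortices are held fixed on a line, and the spins are integrated without approximation.

Section 2 defines the model and states the theorem. Section 3 proves the upper bounds by reduction to abelian test charges, using a stiffness estimate given in Appendix A. Section 4 develops bounds for block spins. Section 5 proves the matching lower bound and draws conclusions.

## 2 A lattice model of nonabelian vortices

Attach a unit quaternion $u_x\in S^3$ to each site of a periodic square lattice, and orient the bonds as $e=(x,y)$ with $y=x+e_\mu$. For link variables $U_e\in SU(2)$ let

$$Z(U)=\int\exp\Big(\beta\sum_e u_x\cdot U_eu_y\Big)\prod_x du_x, \tag{2.1}$$

where the dot is the scalar product of $\mathbb R^4$. This is invariant under $U_e\to\omega_xU_e\omega_y^{-1}$. When the $U_e$ lie in $Q_8$, the spin is defined modulo $Q_8$, and a plaquette with nontrivial holonomy holds a vortex.

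The case $U=1$ is the $O(4)$ model, about which we use two known results.

**(I)** For every $\beta>0$ the measures on even square tori have a unique local limit $\mu$. It is also the local limit of the states on infinite cylinders, along a sequence of circumferences. Its full transfer gap $m$ satisfies $\log(1/m)\le C(1+\beta)$ ([9], Corollary 1.2, and the finite-volume criterion of Section 2 with its proof). Thus local observables separated by $d$ rows or columns have covariance at most $e^{-md}$ times the product of their sup norms.

**(II)** Gaussian domination [11]: $E\exp\sum_eb_e\cdot(u_y-u_x)\le\exp(\|b\|^2/2\beta)$.

Place vortices with charges $h_1,\dots,h_N\in SU(2)$, where $h_1\cdots h_N=1$, in plaquettes at abscissae $x_1<\dots<x_N$ between rows 0 and 1. The bond from $(x,0)$ to $(x,1)$ carries the ordered product $U(x)$ of the charges to the left of $x$, and all other links are 1. The vortex free energy, in units of the temperature, is

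$$V=-\lim\log\frac{Z(U)}{Z(1)}. \tag{2.2}$$

The ratio is the expectation of a local observable, so the infinite volume limit exists.

For $s>0$, group the vortices into maximal clusters whose consecutive gaps are less than $e^s$. A cluster $\mathcal C$ has a fused charge $h_{\mathcal C}$, the ordered product of its charges. Put

$$\alpha_{\mathcal C}=\arccos\mathrm{Re}\,h_{\mathcal C},\qquad\Theta(s)=\sum_{\mathcal C}\alpha_{\mathcal C}^2. \tag{2.3}$$

The angle is $\pi/2$ for $\pm i,\pm j,\pm k$, and $\pi$ for $-1$.

**Theorem.** *Fix $N$. The following hold uniformly in the positions and charges.*

*(a) For every $\beta>0$, $\ 0\le V\le C_N\,\beta(1+\beta)$.*

*(b) As $\beta\to\infty$,*

$$V=\frac1{4\pi}\int_0^{\pi\beta}\Big(\beta-\frac s\pi\Big)\Theta(s)\,ds+o(\beta^2). \tag{2.4}$$

## 3 Reduction to abelian test charges

For a finitely supported bond field $A$ with values in the imaginary quaternions, put $F(A)=-\log[Z(e^A)/Z(1)]$. Let $H(A)$ be the second derivative of $F(tA)$ at $t=0$. We first derive three inequalities on tori, all of which pass to the limit.

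Expand the exponential in (2.1). The moments of a spin are positive combinations of pairings. So $Z(U)$ is a positively weighted sum over loop configurations, each loop carrying the trace of an orthogonal matrix. Hence

$$F(A)\ge0. \tag{3.1}$$

This controls the current $J(B)=\beta\sum_eu_x\cdot B_eu_y$. Where $|B_e|\le1$, choose $|A_e|\le\pi/2$ with $\mathrm{Im}\,e^{A_e}=B_e$, and elsewhere take $A_e=0$. Then (3.1) gives $Ee^{J(B)}\le e^{\beta\|B\|^2}$, so that

$$\|J(B)\|_{L^p}\le C_p\sqrt\beta\,\|B\|. \tag{3.2}$$

Next let $A$ point along $i$. Conditioning on the moduli of the two complex components of each spin leaves a ferromagnetic XY model, with partition function $\mathcal Z(A)$. Ginibre's duplication [12] gives

$$\mathcal Z(A+B)\mathcal Z(A-B)=\iint\exp\sum_e2J_e\cos(\nabla\phi+A)_e\cos(\nabla\psi+B)_e\,d\phi\,d\psi$$

with $J_e\ge0$. On expansion this is a positive semidefinite kernel in $(A,B)$. The Schwarz inequality gives $\mathcal Z(A)^4\le\mathcal Z(2A)\mathcal Z(0)^3$, the analogue of an inequality for lattice Gaussians [13]. Applied to $A/2,A/4,\dots$, it bounds the conditional free energy by its quadratic term. The first derivative of $\mathcal Z$ vanishes, so these quadratic terms average to $H/2$. By Jensen's inequality,

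$$F(A)\le\tfrac12H(A)\qquad(A\text{ along }i). \tag{3.3}$$

Finally, if $A$ and $B$ have disjoint supports, then $\beta t^2\|B\|^2/2-F(A+tB)$ is convex in $t$. Compare $t=0$ with $t=1$ and $t=1-1/\theta$, and use (3.1). For $0<\theta<1$ this gives

$$F(A+B)\le\frac{F(A)}{1-\theta}+\frac{\beta\|B\|^2}{2\theta}. \tag{3.4}$$

We now bring the vortices to this form. Call $s>0$ regular if it differs by at least $\log(100N)$ from 0 and from the logarithm of every gap. The other values have measure at most $C_N$. On a bounded maximal interval $[s_-,s_+]$ of regular values the clusters do not change. They have diameter at most $e^{s_-}/100$ and are at least $100e^{s_+}$ apart.

The *neck* of such a cluster is the annulus $e^{s_-}\le\rho\le e^{s_+}$ about its first vortex. The necks are disjoint. Their complement consists of an exterior region, cores containing at most $C_N$ sites, and at most $C_N$ junctions. A junction is a disc with at most $N$ well separated discs of comparable radius removed.

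We construct a gauge transformation with $\omega_{\rm above}=\omega_{\rm below}U(x)$ across the line of vortices. In the exterior take $\omega=1$. In a neck, $U(x)$ has constant values $U_L$ and $U_R$ on the two sides. Choose $w$ with $wU_LU_R^{-1}w^{-1}=e^{i\alpha_{\mathcal C}}$. In terms of the polar angle $\vartheta\in[-\pi,\pi]$, take $\omega=e^{i\alpha_{\mathcal C}\vartheta/2\pi}w$ below the line, and the same expression multiplied on the right by $U_R$ above it.

In a junction, extend $\omega_{\rm below}$ along the line by geodesic arcs, which also fixes $\omega_{\rm above}$. Each half of the junction is then a topological disc with Lipschitz boundary values. These extend inside because $S^3$ is simply connected, with Lipschitz constant at most $C_N$ divided by the radius.

After this transformation $V=F(A+B)$. Here $A=-i\alpha_{\mathcal C}\nabla\vartheta/2\pi$ on the necks, while $B$ lives on the remaining bonds and $\|B\|\le C_N$. For every $\ell\ge1$,

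$$\int\min(1,\ell^2p^2)|\hat A(p)|^2\frac{d^2p}{(2\pi)^2}\le\Big[\Big(\frac1{2\pi}\int_0^{\log\ell}\Theta\,ds\Big)^{1/2}+C_N\Big]^2. \tag{3.5}$$

Indeed, the part of $A$ with $\rho<\ell$ gives the main term. The rest changes by at most $C_N$ in norm under a translation $|z|\le\ell$, and the weight in (3.5) is at most a constant times the average of $|1-e^{ip\cdot z}|^2$ over these translations.

By (I), the form $H$ on fields along $i$ has a smooth $2\times2$ Fourier symbol. It annihilates gradients, so it vanishes at $p=0$. Its only other eigenvalue is its trace $K(p)$, the stiffness. This is even and at most $\beta$, and (I) bounds its second derivatives by $C\beta^2(1+1/m)^4$. Therefore

$$K(p)\le\beta\min(1,\ell_\infty^2p^2),\qquad\log\ell_\infty\le C(1+\beta). \tag{3.6}$$

Part (a) follows from (3.1) and (3.3)–(3.6), with $\theta=1/2$.

For the sharp bound we use the following result of Appendix A.

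**Proposition 1.** *Fix $0\le\tau<\pi$ and $\eta>0$. For large $\beta$, $K(p)\le\beta(1-\tau/\pi+\eta)$ whenever $|p|\le e^{-\tau\beta}$.*

Take $1/\eta$ to be an integer. Together with (3.6), the proposition gives

$$\frac{K(p)}\beta\le\eta\sum_{l=1}^{1/\eta-1}\min(1,e^{2\pi\eta l\beta}p^2)+2\eta\min(1,\ell_\infty^2p^2/\eta).$$

Applying (3.5) to each term and letting $\eta\to0$, we obtain

$$H(A)\le\frac1{2\pi}\int_0^{\pi\beta}\Big(\beta-\frac s\pi\Big)\Theta\,ds+o(\beta^2). \tag{3.7}$$

The upper bound in (2.4) follows from (3.3) and (3.4) with $\theta=\beta^{-1/2}$.

## 4 System of block spins

A lower bound does not follow from linear response, since a finite twist is a large deviation. We shall bound its probability using block spins.

Fix $\tau<\pi$ and a small $\epsilon>0$. Let $R$ be a power of two with $\log R=\epsilon\beta+O(1)$, and put $L_j=R^j$. We use levels $j\le\tau/\epsilon$. A segment or square of dyadic length is *aligned* if its position is a multiple of its length. A *block* of level $j$ is an aligned segment of $L_j$ sites in a column. Starting from $n_0=u$ and $\Gamma_0=I$, define

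$$n_{j+1}=\Phi(M),\qquad\Gamma_{j+1}=D\Phi(M)\,\bar\Gamma\,D\Phi(M),\qquad\Phi(M)=\tfrac12(3-|M|^2)M, \tag{4.1}$$

where $M$ and $\bar\Gamma$ are the averages of $n_j$ and $\Gamma_j$ over the $R$ sub-blocks. Then $|n_j|\le1$, and the chain rule gives $\Gamma_j=L_j\sum_x(\partial n_j/\partial u_x)(\partial n_j/\partial u_x)^T$.

Write $O_0=(u,I)$ and $O_j=(n_j,\Gamma_j,n_jn_j^T)$ for $j\ge1$. We regard these as fields on $\mathbb Z^2$, constant on each block. Primes denote the same objects built from rows, and $\langle\cdot\rangle$ denotes a spatial average.

For $j\ge1$, $O_j$ is a polynomial of bounded degree in the level one averages of $u$, and is uniformly Lipschitz in their sup norm. Its derivative tensors satisfy $|\nabla^kO_j|^2\le C/L_j$ for $k\ge1$. This follows by induction, because averaging over $R$ disjoint blocks divides each squared norm by $R$.

From now on $\beta\to\infty$ with all other parameters fixed, and at most $e^{C\beta}$ sites are involved. Constants $C$ may depend on $\epsilon$, while those in $O(\epsilon^a)$ depend only on $\tau$ and $N$. Powers of $\beta$ used as lengths are rounded to powers of two. An event is *rare* if its probability is at most $e^{-c\beta^4}$. A quantity is $o(1)$ outside a rare event if exceeding any fixed positive threshold is rare.

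By (I) and the Gibbs property, local laws may be computed on a sufficiently wide cylinder. There the columns $X_t$ form a reversible Markov chain, with transition operator $0\le P\le1$. All resulting bounds for $\mu$ hold for rows as well.

**Lemma 1.** *Let $G$ be a real polynomial of a column, and $\gamma=\sum_{k\ge1}\beta^{-k}|\nabla^kG|^2/k!$. For $f\ge0$,*

$$E\big[f(X_0)f(X_1)(G(X_1)-G(X_0))^2\big]\le\tfrac12E\big[f(X_0)f(X_1)(\gamma(X_0)+\gamma(X_1))\big]. \tag{4.2}$$

*Proof.* The law of $(X_0,X_1)$ has the form $\nu(du)e^{\beta u\cdot v}\nu(dv)$. Take coherent states with $\langle u|v\rangle=e^{\beta u\cdot v}$, $a|u\rangle=u|u\rangle$ and $[a_l,a_{l'}^\dagger]=\delta_{ll'}/\beta$. Put $\psi=\int f(u)|u\rangle\nu(du)$. The left side of (4.2) is

$$2\langle G(a^\dagger)\psi,G(a)\psi\rangle-2\|G(a)\psi\|^2\le\|G(a^\dagger)\psi\|^2-\|G(a)\psi\|^2.$$

By Wick's theorem the last expression equals

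$$\sum_{k\ge1}\frac{\beta^{-k}}{k!}E\big[f(X_0)f(X_1)\,\nabla^kG(X_0)\cdot\nabla^kG(X_1)\big].$$

Now use $2b\cdot c\le|b|^2+|c|^2$. ∎

We apply this to $G=\sum_yb(y)\cdot O(y)$, summed over disjoint blocks of any levels. At level zero we take $b$ constant on level one blocks, except in Lemma 4. Then $\gamma\le C\|b\|^2/\beta$. If only the component $n$ occurs, then more precisely

$$\gamma\le\beta^{-1}\sum_yb(y)\cdot\big(\Gamma(y)+C/\beta\big)b(y). \tag{4.3}$$

The next lemma is a discrete form of Davies' method of exponential weights [14].

**Lemma 2.** *Let $G_t$ be such polynomials, with $\sum|b|\le\beta^C$, and let $w_t\ge0$ be bounded column functions. Suppose the range of $t$ splits into $r$ intervals on which neither changes. For fixed $\eta>0$,*

$$E\Big[1_{\mathcal J}\prod_tw_t(X_t)w_t(X_{t+1})\,e^{\Delta G_t-\frac{1+\eta}4(\gamma_t(X_t)+\gamma_t(X_{t+1}))}\Big]\le2^r\prod_t\|w_tPw_t\|, \tag{4.4}$$

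*where $\Delta G_t=G_t(X_{t+1})-G_t(X_t)$ and the complement of $\mathcal J$ is rare.*

*Proof.* Let $\mathcal J$ be the event that no relevant level one average changes by more than $L_1^{-1/4}$ in one step. Its complement is rare by (II), and on it $\Delta G_t=o(1)$.

Let $\mathsf Q$ be the operator for one factor of (4.4), including this restriction. Symmetrizing $(f,\mathsf Qf)$ replaces $e^{\Delta G}$ by $\cosh\Delta G\le1+(1+\eta)(\Delta G)^2/2$. For $f\ge0$, apply Lemma 1 to $fwe^{-(1+\eta)\gamma/4}$ and use $1+x\le e^x$. This gives $(f,\mathsf Qf)\le(f,wPwf)$. Since $\mathsf Q$ has a nonnegative kernel, its numerical radius is at most $\|wPw\|$. Berger's power inequality [15] then gives $\|\mathsf Q^l\|\le2\|wPw\|^l$. ∎

Consider $m\le\beta^C$ disjoint rectangles, none wider than it is tall, whose vertical sides are unions of blocks of level at least one. Let $d_a$ be the difference between the averages of $O$ on the two vertical sides of the $a$th rectangle. Lemma 2 with $w=1$ bounds $E[1_{\mathcal J}\exp\sum(b_a\cdot d_a-C|b_a|^2/\beta)]$ by $4^m$. Summing over integer vectors with $|b_a|\le C\beta$, we find

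$$E\Big[1_{\mathcal J}\exp\Big(c\beta\sum_a|d_a|^2\Big)\Big]\le\beta^{Cm}. \tag{4.5}$$

By Jensen's inequality the exponent may also be averaged over such families.

**Lemma 3.** *Take $m\le\beta^C$ disjoint squares $Q$, each tiled by aligned squares of side $L_{\max(j,1)}$, where the level $j$ may depend on $Q$. Statement (b) holds outside a rare event. Statements (a) and (c) hold outside a rare event and an event of probability $Ce^{-q}\log\beta$.*

*(a) The squared differences between $\langle O\rangle_Q$ and the average of $O$ on a prescribed column of $Q$ have sum at most $C(q+m\log\beta)/\beta$. The same holds after averaging over the column.*

*(b) On horizontal or vertical segments of length at least $\beta^4L_j$, $\langle|O_j-O'_j|^2\rangle=o(1)$.*

*(c) Suppose $Q$ has side $\beta^8\ell$ and is tiled by aligned squares of side $\ell\ge L_{\max(j,1)}$. Let $O^\ell$ be the average of $O$ over aligned column segments of length $\ell$. Then*

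$$\sum_Q\big\langle|O^\ell-\langle O\rangle_Q|^2\big\rangle_Q\le Cq/\beta+o(m).$$

*Proof.* Part (a) follows from (4.5) and Markov's inequality.

Part (b) is trivial for $j=0$. If it holds for $j$, then $O_j$ and $O_j'$ have the same mean, up to $o(1)$, in each square of side $L_{j+1}$. Apply (a) and its row version to $m=\beta^4$ consecutive such squares along the segment, with $q=\beta^4$. The column and row averages through a point of the segment then agree in mean square. Since $O_{j+1}$ and $O'_{j+1}$ are the same Lipschitz function of these averages, (b) follows for $j+1$.

For (c), first use (a) to replace $O^\ell$ by the mean over squares of side $\ell$, and expand in Haar functions. Coefficients odd in $x_1$ are averages of differences $d_a$. In generation $l$ there are $4^lm$ subsquares, each of weight $4^{-l}$, so by (4.5) these coefficients contribute at most $C(4^{-l}q+m\log\beta)/\beta$. There are $O(\log\beta)$ generations. The remaining coefficients are odd in $x_2$. In them Bessel's inequality and (b) allow us to replace $O$ by $O'$, and we use the row version of (4.5). ∎

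We next bound the fluctuations with the exact constant. The interpolation below is of the kind used for quantum infrared bounds [16].

**Lemma 4.** *Let $\ell=R_1L_j$ with $R_1\le R$ dyadic, and let $\Sigma$ be the covariance matrix of $n_j$ within aligned column segments of length $\ell$. On aligned squares of side at least $\beta^8\ell$, outside a rare event,*

$$\langle\Sigma\rangle\le\frac{\log R_1}{2\pi\beta}\langle\Gamma_j\rangle+o(1). \tag{4.6}$$

*Proof.* Put $L=L_j$, $p_0=1/(R_1\beta)$ and $R_2=R_1\beta^2$. Fix a unit vector $e$ and an offset $\sigma\in[0,L)^2$, and sample the field as $\xi(x)=e\cdot n_j(Lx+\sigma)$. For a box of $R_2\times R_2$ samples, extended by zero, define

$$[W]=R_2^{-2}\int W(p)|\hat\xi(p)|^2\frac{d^2p}{(2\pi)^2}.$$

Let $\Pi_x(p)=\sum_tx^{|t|}e^{ipt}$ be the Poisson kernel. Suppose that $W$ is real, bounded and Lipschitz with constant $C/p_0$, and that

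$$\int W(p)\Pi_x(p_1)\frac{dp_1}{2\pi}\le(1-x)c(p_2)\quad(0\le x<1),\qquad0\le c\le C/p_0,\qquad\int c=O(\beta).$$

We claim that, on average over $\beta^5$ horizontally consecutive boxes and outside a rare event,

$$[W]\le\frac{\langle e\cdot\Gamma_je\rangle}{2\beta}\int c\,\frac{dp}{2\pi}+o(1). \tag{4.7}$$

Condition on any event of probability at least $e^{-\beta^4}$, and average the laws of the $\beta^5$ windows of $w=LR_2$ steps. It suffices to prove (4.7) in expectation under this averaged law.

The chain rule for entropy, convexity and Pinsker's inequality show that this law is within $o(1)$, in total variation, of $g(X_0)$ times the stationary law. Here $g$ is the density of its first column. By reversibility it is also within $o(1)$ of $g(X_w)$ times that law, since its two end marginals differ by $O(\beta^{-5})$. Hence $\sqrt{g(X_0)}-\sqrt{g(X_t)}=o(1)$ in $L^2$ for $t=w$, and for all $t\le w$ because $0\le P\le1$. The function $f=w^{-1}\sum_{t<w}P^t\sqrt g$ therefore satisfies

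$$f\ge0,\qquad\|f-\sqrt g\|=o(1),\qquad\|(1-P)f\|\le1/w.$$

With an error $o(1)$ we may now compute $[W]$ in the stationary chain, multiplying $\xi$ in each column by $f$ of that column. For fixed $p_2$ let $\tilde\xi$ be the vertical Fourier transform. The spectral density in $p_1$ is a mixture of Poisson kernels, weighted by the spectral measure of $P^L$ in the vector $\tilde\xi f$. The finite window convolves $W$ with a Fejér kernel, which changes it by $o(1)$ because $R_2p_0\to\infty$. Since $1-P^L\le L(1-P)$, the expectation of $[W]$ is at most

$$\frac L{R_2}\int c(p_2)\,\big(\tilde\xi f,(1-P)\tilde\xi f\big)\frac{dp_2}{2\pi}+o(1).$$

The inner product equals $\frac12E[f(X_0)f(X_1)|\Delta\tilde\xi|^2]+(|\tilde\xi|^2f,(1-P)f)$. The second term contributes $O(1/(p_0R_2))$. Lemma 1 and (4.3), applied to the first, give (4.7).

We now choose $W$. Let $\chi(p_2)$ increase linearly from 0 at $|p_2|=p_0$ to 1 at $|p_2|=2p_0$, and be constant elsewhere. For large fixed $\kappa$ put

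$$W_2=\tfrac14\chi\,|p_2|\,\Pi_y(p_1),\qquad\frac{1-y}{1+y}=\frac{|p_2|}\kappa,\qquad W_1=(1-1/\kappa)\chi-W_2.$$

Both symbols are bounded and have the required Lipschitz constant. With $s=(1-x)/(1+x)$ we have

$$\int\Pi_x\Pi_y\frac{dp_1}{2\pi}=\frac{1+xy}{1-xy}\ge\frac1{s+|p_2|/\kappa}.$$

The inequality $a+1/(4a)\ge1$ then bounds the Poisson average of $W_1$ by $\chi\min(1,s/|p_2|)$. So $W_1$ admits $c_1=\chi(1+|p_2|)/(2|p_2|)$.

For $W_2$ we use the row version of (4.7). Since $\Pi_x(p)\le(1-x)(2/p^2+C/|p|)$, we may take

$$c_2(p_1)=\int W_2\Big(\frac2{p_2^2}+\frac C{|p_2|}\Big)\frac{dp_2}{2\pi}.$$

Both $\int c_1$ and $\int c_2$ equal $\log(1/p_0)+O(1)$. After averaging over boxes and offsets, Lemma 3(b) identifies the row and column fields. Thus

$$(1-1/\kappa)[\chi]\le\frac{\log R_1}{2\pi\beta}\langle e\cdot\Gamma_je\rangle+o(1).$$

Poincaré's inequality on the segments gives $\langle e\cdot\Sigma e\rangle^{1/2}\le[\chi]^{1/2}+CR_1p_0$. Let $\kappa\to\infty$ and take a finite net of vectors $e$. ∎

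**Proposition 2.** *For $j\ge1$, on aligned squares of side at least $\beta^{11}L_j$ and outside a rare event,*

$$\langle\Gamma_j\rangle\le g_j\big(I-\langle n_jn_j^T\rangle\big)+\epsilon^{3/2}I,\qquad\langle|n_j|^2\rangle\ge1-\epsilon^{3/2}, \tag{4.8}$$

*where $g_j\ge1$ and $1/g_j=1-j\epsilon/\pi+O(\epsilon^{1/2})$.*

*Proof.* Assume (4.8) for $j$. Apply Lemma 3(c) with $\ell=L_{j+1}$ and $m=q=\beta^4$. In all but a fraction $o(1)$ of the blocks of level $j+1$, the average of $O_j$ is within $o(1)$ of its mean over the surrounding square $Q$. By (4.8) and Lemma 4, these blocks satisfy, up to $o(1)$,

$$\bar\Gamma\le g_j(I-MM^T-\Sigma)+\epsilon^{3/2}I,\qquad0\le\Sigma\le\frac\epsilon{2\pi}\bar\Gamma,\qquad w:=1-|M|^2\le\mathrm{tr}\,\Sigma+\epsilon^{3/2}.$$

Let $P_\perp$ project onto the three directions orthogonal to $M$. Then $w=O(\epsilon)$ and $\Sigma\le(g_j\epsilon/2\pi)P_\perp+O(\epsilon^2)$. Also

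$$D\Phi(M)=(1+w/2)P_\perp+(3w/2)(I-P_\perp).$$

With $\Sigma_\perp=P_\perp\Sigma P_\perp$, equation (4.1) gives

$$\Gamma_{j+1}\le g_j\big[(1+\mathrm{tr}\,\Sigma_\perp+O(\epsilon^{3/2}))P_\perp-\Sigma_\perp\big]+O(\epsilon^2).$$

On the range of $P_\perp$, each eigenvalue of $\mathrm{tr}\,\Sigma_\perp-\Sigma_\perp$ is a sum of two eigenvalues of $\Sigma_\perp$. Moreover $P_\perp\le I-n_{j+1}n_{j+1}^T$ and $1-|n_{j+1}|^2=O(w^2)$. Averaging proves (4.8) for $j+1$, with

$$g_{j+1}=g_j+\epsilon g_j^2/\pi+O(\epsilon^{3/2}).$$

In the first step $\bar\Gamma=I$, and the same two lemmas give $w=O(\epsilon)$ in all but a fraction $o(1)$ of the blocks. So $g_1=1+O(\epsilon)$, and the recursion has the stated solution. ∎

## 5 Potentials between nonabelian vortices

We now prove the lower bound in (2.4). Consider all annuli $T\le\rho\le2T$, with $T$ dyadic, which lie in a neck at least a factor $\beta$ from its ends and satisfy $\beta^{20}L_j\le T\le L_{j+1}$ for some $1\le j\le\tau/\epsilon$. There are $O(\beta)$ of them. We move their centres to a nearest site of row 0. In such an annulus put

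$$n=n_j,\qquad k=(1-3\eta)\beta/g_j,\qquad\eta=\epsilon^{1/2},\qquad\ell=\delta T,$$

where $\delta$ is a small fixed dyadic number.

For a lattice square $Q$ of side $\ell$ in the annulus, let $D_1(Q)$ be the average of $n$ on its right side minus that on its left side. Let $D_2(Q)$ be the average on its top minus that on its bottom, but set $D_2=0$ if $Q$ comes within horizontal distance $\ell$ of the centre. Define

$$\mathcal E=\sum_{\rm annuli}\frac k{2\ell^2}\sum_Q\big(|D_1(Q)|^2+|D_2(Q)|^2\big). \tag{5.1}$$

**Lemma 5.** $Ee^{\mathcal E}\le e^{o(\beta^2)}$.

*Proof.* The sum is an average over shifts of a grid in each annulus. By Jensen's inequality we may fix the shifts, leaving $O(\beta)$ disjoint squares. It then suffices to show, for $|b_{Q\mu}|\le C\beta$, that

$$E\exp\sum b_{Q\mu}\cdot D_\mu(Q)\le\exp\Big(\sum\frac{|b_{Q\mu}|^2}{2k}+o(\beta^2)\Big), \tag{5.2}$$

since summing over integer vectors $b$ costs only $\beta^{O(\beta)}$. The exponent on the left is $O(\beta^2)$, so events of probability $e^{-c\beta^3}$ may be discarded.

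The terms with $\mu=1$ have the form $\sum_t\Delta G_t$. Those with $\mu=2$ have the form $\sum_tY_t(X_t)$. Both $G_t$ and $Y_t$ change $O(\beta)$ times. Only one neck contributes to a given $Y_t$. Indeed, necks that are not nested meet different columns, and an inner neck lies in the strip where $D_2=0$ for the outer one. So $Y_t$ involves boundedly many squares, of comparable sides $\ell_Q$.

Freeze $Y=Y_t$, let $\ell_*$ be the least of these sides, and put $r=\beta^2\ell_*$. In $\sum_{s<r}Y(X_s)$, which is $O(\beta^3)$, Lemma 3(b) replaces $n$ by $n'$ with an error $o(\beta^3)$ outside a rare event. The result is a sum of vertical increments of row polynomials. The row versions of Lemma 2, (4.3) and (4.8) give

$$E\exp\sum_{s<r}Y(X_s)\le e^{ra+o(\beta^3)},\qquad a=\sum_Q\frac{|b_{Q2}|^2}{2k\ell_Q}. \tag{5.3}$$

To turn this into an operator bound, put $S=e^{Y/2}Pe^{Y/2}$ and $\log\lambda=a+\theta\beta/\ell_*$, with $\theta>0$ fixed. Let $\mathcal G=\{S^r1\le\lambda^r\}$. By (5.3) and Markov's inequality, its complement has probability at most $e^{-\theta\beta^3/2}$. The positive function $h=\sum_{s<r}\lambda^{-s}S^s1$ satisfies

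$$\lambda^{-1}Sh=h-1+\lambda^{-r}S^r1\le h\qquad\text{on }\mathcal G.$$

Schur's test gives $\|wPw\|\le\lambda$ for $w=1_{\mathcal G}e^{Y/2}$.

Now apply Lemma 2 with these $w_t$. The indicators exclude only a discardable event. By (4.3) and (4.8), the terms in $\gamma_t$ cost at most $\sum|b_{Q1}|^2/2k$ in the exponent. The norms cost at most $\sum|b_{Q2}|^2/2k+C\theta\beta^2$. Since $\theta$ is arbitrary, (5.2) follows. ∎

We next compare $\mathcal E$ with an observable of row 0. In each annulus consider the squares of side $2\ell$ with corners in $\ell\mathbb Z^2$. They form four families of disjoint squares. Call one *flat* if $\langle|n-\langle n\rangle|^2\rangle\le C_0\epsilon$ on it, and the average of $n'$ along its bottom is within $\eta$ of $\langle n\rangle$.

Lemma 4 and (4.8) bound the variance within segments of length $2\ell/\beta^8$ by $O(\epsilon)$. Lemma 3 controls the remaining variance and the bottom row. Take $q=C_1\beta^2$ there, with $C_0$ and $C_1$ large and depending only on $\tau$ and $N$. Outside an event of probability $e^{-C_1\beta^2/2}$, at most $C\beta$ squares are not flat, where $C$ does not depend on $\delta$.

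Spread each value of $n$ over its unit cell, and let $v(z)$ be the average over $z+[0,\ell]^2$. If this lies in a flat square, then $v(z)$ is within $O(\eta)$ of that square's mean, and $|v(z)|\ge1-O(\eta)$ by (4.8).

A circle of radius $\rho\in[(1+5\delta)T,(2-5\delta)T]$ meets row 0 at two points $z_\pm$. For each, choose a square of side $2\ell$ as above which rests on row 0 and contains $z_\pm+[0,\ell]^2$. Let $d(\rho)$ be the angle between the averages of $n'$ along the two bottoms, or $\pi/2$ if one of them vanishes. Then

$$\varphi=\sum_{\rm annuli}\frac k\pi\int d(\rho)^2\frac{d\rho}\rho \tag{5.4}$$

depends only on row 0.

The circles affected by non-flat squares have total logarithmic measure at most $C\delta\beta$. On every other circle, $v$ traces a closed curve of length at least $2d-O(\eta)$. The arcs where $D_2$ was omitted have vertical extent $O(\delta^2T)$, and $|\partial_2v|\le2/\ell$. So the omitted derivative contributes $O(\delta)$ to this length. Elsewhere $\partial_\mu v$ is a convex combination of neighbouring values of $D_\mu/\ell$.

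By the Schwarz inequality, the retained part of $\oint|\nabla v|^2$ is at least $(4d^2-O(\eta+\delta))/(2\pi\rho)$. Hence $\varphi\le\mathcal E+(O(\eta)+C\delta)\beta^2$ outside the exceptional event. We always have $\varphi\le C_N\beta^2$, so for large $C_1$ Lemma 5 gives

$$\log Ee^\varphi\le\big(O(\eta)+C\delta+o(1)\big)\beta^2. \tag{5.5}$$

It remains to insert the vortices. On a torus, let $\varpi(u,u^*)$ be the untwisted joint density of row 0 and the opposite row, and put $\tilde u_x=U(x)^{-1}u_x$. The two halves of the torus contribute equal factors to $\varpi$, and the vortices replace $u$ by $\tilde u$ in one of them. Within row 0 the energies of $u$ and $\tilde u$ differ on at most $N$ bonds. Therefore

$$\frac{Z(U)}{Z(1)}\le e^{N\beta}\int\sqrt{\varpi(u,u^*)\,\varpi(\tilde u,u^*)}\;du\,du^*. \tag{5.6}$$

Block spins rotate covariantly, and $U_LU_R^{-1}$ moves every nonzero quaternion through the angle $\alpha_{\mathcal C}$. Thus $d(u)+d(\tilde u)\ge\alpha_{\mathcal C}$ on every circle, and

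$$\varphi(u)+\varphi(\tilde u)\ge2S_0,\qquad S_0=\sum_{\rm annuli}\frac{k\,\alpha_{\mathcal C}^2}{4\pi}\int\frac{d\rho}\rho.$$

By the Schwarz inequality, the integral in (5.6) is at most $e^{-S_0}Ee^\varphi$. In infinite volume this gives $V\ge S_0-N\beta-\log Ee^\varphi$. By Proposition 2,

$$S_0\ge\frac1{4\pi}\int_0^{\tau\beta}\Big(\beta-\frac s\pi\Big)\Theta\,ds-\big(O(\eta+\delta)+o(1)\big)\beta^2.$$

Use (5.5) and let $\beta\to\infty$, $\delta\to0$, $\epsilon\to0$ and $\tau\to\pi$, in this order. This completes the proof of the theorem.

We can now read off the inter-vortex potentials. Put

$$\mathcal V(r)=\frac1{2\pi}\Big(\beta s-\frac{s^2}{2\pi}\Big),\qquad s=\min(\log r,\pi\beta). \tag{5.7}$$

A vortex and antivortex of angle $\alpha$ at distance $r$ have $V=\alpha^2\mathcal V(r)+o(\beta^2)$. The linearly screened potential $\lim_{\alpha\to0}V/\alpha^2$, the counterpart of the quantity studied in [2], is $\mathcal V(r)+o(\beta^2)$. Its lower bound follows from (3.3) and (2.4). Its upper bound follows from (3.7), because an abelian gauge transformation turns a unit string into $\pm i\nabla\vartheta/2\pi$ on the necks plus a field of bounded norm.

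For vortices $\pm i$ and $\pm j$ at distance $r$, with the compensating vortex beyond $e^{\pi\beta}$, the $r$-dependent part of (2.4) is $(\pi^2/8)\mathcal V(r)$. Different types thus attract for every choice of signs, with half the strength of an $(i,-i)$ pair, because they fuse into a single vortex $\pm k$.

In conclusion, the nonabelian vortices of this model are screened by spin waves at every temperature. The balance of classical energy and entropy would place an unbinding transition at $\beta=32/\pi$. In fact the weight $z^2e^{-V}$ of a pair, at lowest order in the fugacity $z$, is bounded below uniformly in the separation for every $\beta$. At low temperature each widely separated vortex of type $i$, $j$ or $k$ has the effective fugacity

$$z\exp\Big[-\Big(\frac{\pi^2}{32}+o(1)\Big)\beta^2\Big]. \tag{5.8}$$

Since the charges were arbitrary elements of $SU(2)$, the theorem covers every finite subgroup in place of $Q_8$. Unequal elastic constants, vortices not on a line, and the summation of the fugacity series are not treated here.

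## Appendix A. Renormalization of the stiffness

The strategy of conditioning on cell boundaries and lowering the stiffness by a quaternion commutator is due to [9], where the same coefficient $1/\pi$ appears. We give a proof of the form needed in Proposition 1.

Assign to a square $Q$ of side $L$ the bonds starting in the half-open square. Let $z_Q(A)$ be its partition function with twist $e^A$, divided by the untwisted one, at fixed boundary spins distributed according to $\mu$. The derivatives of $z_Q$ at zero are conditional expectations of products of currents and contact terms. By (3.2), for $r\le4$,

$$\|\partial^rz_Q[B_1,\dots,B_r]\|_{L^p}+\|\partial^r\log z_Q[B_1,\dots,B_r]\|_{L^p}\le C_p\,\beta^{r/2}\prod_a\|B_a\|. \tag{A.1}$$

Let $H_Q=-\partial^2\log z_Q$, and let $\lambda_L\le\beta$ be its largest eigenvalue on the six dimensional space of constant fields. Call a random variable *tiny* if all its $L^p$ norms vanish faster than any power of $\beta$.

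Let $n=\lfloor e^{\epsilon\beta}\rfloor$ and $c_0\beta\le k\le\beta$, with $\epsilon$ small. We show that

$$(\lambda_L-k)_+\text{ tiny}\quad\Longrightarrow\quad\big(\lambda_{nL}-k+\epsilon\beta/\pi-C\epsilon^2\beta\big)_+\text{ tiny}, \tag{A.2}$$

where $C$ depends only on $c_0$.

Divide a square of side $nL$ into $n^2$ cells $c$. Write $z$ for its partition ratio, and $E_*$ for expectation given its boundary. Put $q_c=\max(k,\lambda_c)$. Given the spins on the cell boundaries, let $\mathsf g_c$ be independent centred Gaussian linear forms on constant fields, with covariances $q_c-H_c$. A bar denotes projection onto fields constant in each cell. Define

$$\mathcal R(A)=\prod_cz_c(A)\exp\Big(\mathsf g_c(\bar A)-\tfrac12(q_c-H_c)[\bar A,\bar A]\Big)=\exp\Big(Y(A)-\tfrac k2\|A\|^2+\varrho(A)\Big),$$

where $Y$ is linear and $\varrho=\sum_c\varrho_c$ starts at second order. Then $E_*\mathcal R=z$. Both $Y$ and the derivatives of $\varrho_c$ obey (A.1). On constant fields $\varrho_c''$ equals $k-q_c$, which is tiny.

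Let $A$ be a constant field of norm one attaining $\lambda=\lambda_{nL}$. The errors below are polynomials in its six components, so its dependence on the boundary does no harm. Two derivatives of $E_*\mathcal R=z$ give

$$\lambda=k-\mathrm{Var}_*Y(A)+\text{tiny}. \tag{A.3}$$

We bound this variance from below with a test variable. Put $D=e^{\sqrt\beta}$. Let $\chi$ be a smooth cutoff supported inside the square, equal to 1 outside a boundary layer of width $nL/D$. Consider the band $D^2/(nL)\le|p|\le1/(DL)$, of logarithmic width $b=\epsilon\beta+O(\sqrt\beta)$. With $a,a',a''$ labelling the quaternion axes, define the symmetric tensor

$$\mathcal K^{aa'}(x,y)=\frac\pi b\,\chi(x)\chi(y)\,\varepsilon^{aa'a''}\int_{\rm band}\frac{(A^{a''}\!\cdot p)\sin(p\cdot(y-x))}{|p|^4}\frac{d^2p}{(2\pi)^2}. \tag{A.4}$$

Put $\Lambda=(\nabla\otimes\nabla)\mathcal K$, $W=\Lambda Y$ and $S=\mathcal R''[\Lambda]$. By Plancherel's theorem the Hilbert-Schmidt norm satisfies $2\|\Lambda\|^2=(1+o(1))\pi/b$. With $g=-k+\varrho''$, differentiation gives

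$$\begin{aligned}
\mathcal R''[\Lambda^2]&=\|W\|^2+g[\Lambda^2],\\
\mathcal R'''[A,\Lambda]&=Y(A)S+2g[A,W]+\varrho'''[A,\Lambda],\\
\mathcal R''''[\Lambda,\Lambda]&=S^2+4g[W,W]+2\,\mathrm{tr}(g\Lambda g\Lambda)+4\varrho'''[\Lambda,W]+\varrho''''[\Lambda,\Lambda].
\end{aligned}\tag{A.5}$$

Apart from its occurrence inside $S$, every contribution of $\varrho$ here is tiny. To see this, note that $\|\Lambda(e,\cdot)\|\le C/(nL)$, and that pointwise

$$|A|\le\frac1{nL},\qquad\|W\|_{L^p}\le\frac{C\sqrt\beta}{nL},\qquad|\Lambda|\le\frac C{DnL^2},\qquad|\Lambda^2|\le\frac C{(nL)^2}.$$

These are smooth functions of position, and each derivative gains a factor $1/(DL)$. Cut them off near a cell and expand in Fourier series. They can then be inserted in (A.1) at a cost of $L$ for each argument. Summed over the $n^2$ cells, the terms in $\varrho'''$ and $\varrho''''$ are $O(\beta^C/D)$. The terms linear in $\varrho''$ are tiny, since $\varrho''_c$ is tiny on constants and the nonconstant parts gain $1/D$. The same argument for pairs of cells, with $\|\Lambda\|\le C$, covers $\mathrm{tr}(\varrho''\Lambda\varrho''\Lambda)$.

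The conditional expectations of the left sides of (A.5) are fixed by gauge invariance. For $f$ supported inside the square,

$$e^{f_x}e^{f_y-f_x}e^{-f_y}=\exp\big(f_x\times f_y+O(f^3)\big).$$

Put $\psi(f,\tilde f)_e=f_x\times\tilde f_y+\tilde f_x\times f_y$. Comparing Taylor coefficients gives

$$\begin{aligned}
z''[\nabla f,\nabla\tilde f]&=z'[\psi(f,\tilde f)],\qquad z''[B,\nabla f]=z'[\cdots],\\
z'''[A,\nabla f,\nabla\tilde f]&=z''[A,\psi(f,\tilde f)]+z'[\cdots],\\
z''''[\nabla f_1,\dots,\nabla f_4]&=\sum_{3\text{ pairings}}z''[\psi,\psi]+z'[\cdots].
\end{aligned}\tag{A.6}$$

The dots are fixed multilinear expressions in the arguments on a single bond. Now $\mathcal K$ is $O(1/(nL))$ on a bond, so in the last two lines these terms are tiny after contraction with $\mathcal K$. The normalization in (A.4) gives $\|\psi(\mathcal K)-A\|=O(D^{-1/2})$. The kernel $\mathcal K\nabla^*\nabla\mathcal K$, which underlies $\Lambda^2$, changes by at most $C/(D^2nL)$ across a bond, by the Schwarz inequality. Hence $z''[\Lambda^2]$ is tiny.

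It remains to bound the two crossed pairings. Write $\mathcal K$ as a superposition of products of two waves $\chi\cos(p\cdot x)$ or $\chi\sin(p\cdot x)$, with weight at most $C\,d^2p/(bnL|p|^3)$. If $f$ and $\tilde f$ have wave vectors $|p|\ge|\tilde p|$, use

$$\psi(f,\tilde f)=\nabla(\tilde f\times f)+(f_x+f_y)\times\nabla\tilde f.$$

By the first line of (A.6), the terms containing a total gradient sum to $O(\sqrt\beta/D^2)$. By (A.1), the rest has $L^p$ norm at most

$$\frac{C\beta}{b^2}\iint\frac{\min(|p|,|\tilde p|)^2}{|p|^3|\tilde p|^3}\,d^2p\,d^2\tilde p\le\frac{C\beta}b.$$

The crossed pairings therefore sum to a variable $\zeta$ with moments bounded uniformly in $\beta$.

Since $W$ is the gradient of a function supported inside the square, it is orthogonal to $A$. Equations (A.5) and (A.6) now give, up to tiny terms,

$$E_*\|W\|^2=k\|\Lambda\|^2,\qquad\mathrm{Cov}_*(Y(A),S)=-\lambda,\qquad\mathrm{Var}_*S=2k^2\|\Lambda\|^2-\lambda+\zeta.$$

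Outside an event of superpolynomially small probability, the tiny terms are $o(1)$ and $|\zeta|\le\sqrt\beta$. There, if $\lambda\ge k-\epsilon\beta/\pi$, the Schwarz inequality and (A.3) give

$$\lambda\le k-(1-o(1))\frac{\lambda^2}{k^2}\frac b\pi\le k-\frac{\epsilon\beta}\pi+C\epsilon^2\beta.$$

Since always $\lambda\le\beta$, this proves (A.2).

Start from $L=1$ and $k=\beta$, and iterate (A.2) $j$ times, where $j\epsilon<\tau\le(j+1)\epsilon$. We reach $L=n^j$ with $k\le\beta(1-\tau/\pi+O(\epsilon))$. Conditioning on a grid of cells lowers the mean variance of the current, so $H(B)\le\sum_cEH_c[B,B]$. By (A.1),

$$H(B)\le(k+o(1))\|B\|^2+C\beta\|B\|\,\|B-\bar B\|.$$

Take for $B$ a transverse plane wave, cut off in a growing box. This gives $K(p)\le k+o(1)+C\beta L|p|$. Since $L|p|\to0$ for $|p|\le e^{-\tau\beta}$, Proposition 1 follows for $\tau>0$. For $\tau=0$ it follows from $K\le\beta$. ∎
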